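# Sharp sum rules and extinction times for mixed-growth diffusion on random walk spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Górny, Mazón and Toledo identified the $L^2$-subdifferential of a sum of nonlocal $q$- and $p$-energies, under restrictions on the exponents and the measures. We identify it for arbitrary finite even convex integrands, on finite and infinite measure spaces. We then give necessary and sufficient conditions on the integrands for it always to equal the sum of the two subdifferentials. For powers $1\le q<p$, the condition is $q\le 2\le p$ for two different walks, and $2q-2\le p$, $q\le 2p-2$ for a single walk. No condition is needed for convolution walks. Finally, we prove finite extinction of bounded data under a 1-Poincaré inequality, with a constant that is optimal in every space.

## 1. Setting and results

### 1.1 Setting

For $i=1,2$, let $[X,\mathcal B,m^i,\nu_i]$ be a reversible random walk space. Thus $m^i$ is a Markov kernel, $\nu_i$ is $\sigma$-finite, and $d\pi_i(x,y)=dm^i_x(y)\,d\nu_i(x)$ is symmetric. Put $\nu=\nu_1$ and $H=L^2(\nu)$, with norm $\|\cdot\|$. Assume $\nu_2=\mu\nu$, and write $\mu_1=1$, $\mu_2=\mu$. Our only standing assumption on $\mu$ is

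$$\nu(A)<\infty\ \Longrightarrow\ \nu_2(A)<\infty. \tag{L}$$

It holds if $\mu\in L^1(\nu)+L^\infty(\nu)$. It also holds for every $\mu$ if $X$ is countable and $\inf_x\nu(\{x\})>0$.

Let $\phi_1,\phi_2:\mathbb R\to[0,\infty)$ be even and convex, with $\phi_i(0)=0$. With $\nabla u(x,y)=u(y)-u(x)$, define on $H$

$$\mathcal E_i(u)=\frac12\int\phi_i(\nabla u)\,d\pi_i,\qquad \mathcal E=\mathcal E_1+\mathcal E_2 .$$

The *power case* is $\phi_1(t)=|t|^q/q$, $\phi_2(t)=|t|^p/p$. The *sum rule* is the identity

$$\partial\mathcal E=\partial\mathcal E_1+\partial\mathcal E_2\quad\text{in }H. \tag{SR}$$

The inclusion $\supset$ always holds. In the power case, with $\mu$ bounded above and away from zero, (SR) is the identity $\partial\mathcal E=-\Delta_q^{m^1}-\mu\Delta_p^{m^2}$ of [GMT]. The partition energies of [GMT, §4] also fit our setting, after the two symmetrised sub-Markov kernels are completed by holding probabilities.

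### 1.2 Previous results

The subdifferential of a single total variation was described by Mazón, Solera and Toledo [MST]. He and Ji [HJ] studied elliptic double phase problems on lattices. For sums on random walk spaces, the best results I know are those of Górny, Mazón and Toledo [GMT]. I use the numbering of the arXiv version.

* Their Theorems 3.1 and 3.12 assume $0<c\le\mu\le M$. They prove (SR) in the power case if $\nu(X)<\infty$ and $q\le2$, or if $\nu(X)=\infty$ and $q\le \frac p{p-1}\le2\le p$. In particular, the $(1,p)$-problem with $1<p<2$ on infinite measure spaces is not covered, even on $\mathbb R^d$.
* Their Theorem 3.8 asserts (SR) for $q=p=1$ and bounded $\mu$ on every space. This is false in infinite measure; see Example 8.
* For $q=1$, their Theorem 3.4 gives decay of order $1/t$ in $L^1$ under a 1-Poincaré inequality. Their Theorem 3.5 gives finite extinction under a 2-Poincaré inequality, as [MST] does for the total variation flow.

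### 1.3 New results

An *$i$-field* is an antisymmetric measurable function $z$ on $X\times X$ such that $\int_{A\times X}|z|\,d\pi_i<\infty$ whenever $\nu(A)<\infty$. Set

$$D_iz(x)=-\mu_i(x)\int z(x,y)\,dm^i_x(y).$$

A *flux for $u$* is a pair $z=(z_1,z_2)$ of such fields with $z_i\in\partial\phi_i(\nabla u)$ $\pi_i$-a.e.

**Theorem 1 (the subdifferential).** For $u,v\in H$, we have $v\in\partial\mathcal E(u)$ if and only if $v=D_1z_1+D_2z_2$ for some flux $z$ for $u$. The operator $\partial\mathcal E$ is maximal monotone, completely accretive and densely defined.

Consequently, for $u_0\in H$ and $f\in L^2(0,T;H)$, there is a unique $u\in C([0,T];H)\cap W^{1,2}_{\rm loc}(0,T;H)$ with $u(0)=u_0$ such that, for a.e. $t$,
$$u_t+D_1z_1+D_2z_2=f\quad\text{for some flux $z$ for }u(t).$$
For $1\le r\le\infty$, any two such solutions satisfy
$$\|(u-\tilde u)^+(t)\|_r\le\|(u_0-\tilde u_0)^+\|_r+\int_0^t\|(f-\tilde f)^+(s)\|_r\,ds .$$

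So the $(q,p)$-equation is well posed, pointwise almost everywhere, for all $q,p\in[1,\infty)$.

Theorem 1 also applies to each $\mathcal E_i$ alone. Hence (SR) is a regularity statement: it says that the flux can be chosen so that each $v_i=D_iz_i$ lies in $H$. We decide this in three classes of spaces, each associated with a set $\Sigma$ of scales:

* **all spaces**, with $\Sigma=(0,\infty)$;
* **finite measure spaces**, with $\Sigma=[1,\infty)$;
* **uniformly discrete spaces**, meaning that $X$ is countable and $\inf_x\nu(\{x\})>0$, with $\Sigma=(0,1]$.

**Theorem 2 (two walks).** Fix one of the three classes. Then (SR) holds for all pairs of walks in that class with $\mu\in L^\infty$ if and only if
$$K:=\sup_{b\in\Sigma}\frac{\min\{\phi_1(b),\phi_2(b)\}}{b^2}<\infty .$$
If $\Sigma=(0,\infty)$ and $M=\max\{1,\|\mu\|_\infty\}$, then $\|v_i\|\le\|v\|+\sqrt{8MK\langle v,u\rangle}$.

**Theorem 3 (one walk).** Suppose that $\phi_1,\phi_2$ are differentiable on $(0,\infty)$ and that $g:=\phi_1'+\phi_2'>0$ there. Put $\rho=\phi_1'/g$, and fix one of the three classes. Then (SR) holds for all spaces in that class with $(m^1,\nu_1)=(m^2,\nu_2)$ if and only if
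$$K':=\sup_{b\in\Sigma,\ 0<a<b}\frac{g(a)}{b}\,|\rho(a)-\rho(b)|^2<\infty .$$
If $\Sigma=(0,\infty)$, the flux can be chosen so that $\|v_i\|\le\|v\|+\sqrt{2K'\langle v,u\rangle}$.

In both theorems, the counterexamples are connected nearest-neighbour walks with loops on $\mathbb N_0$, with $\mu\equiv1$.

**Corollary 4.** In the power case with $1\le q\le p<\infty$, the exact ranges in which (SR) always holds are as follows.

| Class | Two walks, $\mu\in L^\infty$ | One walk |
|---|---|---|
| finite measure | $q\le2$ | $p=q$ or $2q-2\le p$ |
| uniformly discrete | $p\ge2$ | $p=q$ or $q\le2p-2$ |
| all spaces | $q\le2\le p$ | $p=q$, or $2q-2\le p$ and $q\le2p-2$ |

For instance, the sum rule for $\Delta_1^m+\Delta_p^m$ can fail precisely when $1<p<3/2$.

**Theorem 5 (convolution walks).** Let $X$ be a second countable locally compact abelian group, such as $\mathbb R^d$ or $\mathbb Z^d$, and let $\nu_1=\nu_2$ be Haar measure. Let $m^i_x(A)=\kappa_i(A-x)$, where the $\kappa_i$ are symmetric probability measures. Then (SR) holds for all $\phi_1,\phi_2$. Moreover, each $v\in\partial\mathcal E(u)$ splits as $v=v_1+v_2$ with $v_i\in\partial\mathcal E_i(u)$ and
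$$\|v_1\|^2+\|v_2\|^2\le\|v\|^2 .$$

For the last result, let $\nu(X)<\infty$, $\dim H>1$ and $\phi_1(t)=|t|$. Write $\bar w$ for the mean of $w$, and $\operatorname{osc}w=\operatorname{ess\,sup}w-\operatorname{ess\,inf}w$. Let $\lambda\ge0$ be the best constant in the 1-Poincaré inequality
$$\lambda\|w-\bar w\|_1\le\mathcal E_1(w).$$
For the flow with $f=0$, let $T_{\rm ex}(u_0)=\inf\{t:u(t)=\bar u_0\}$.

**Theorem 6 (extinction).** For every $\phi_2$ and every $u_0\in L^\infty$,
$$\operatorname{osc}u(t)\le(\operatorname{osc}u_0-2\lambda t)^+ .$$
If $\phi_2'(0+)=0$, as for the $(1,p)$-flow with $p>1$ and for the total variation flow, then
$$\sup_{u_0\in L^\infty\text{ nonconstant}}\frac{T_{\rm ex}(u_0)}{\operatorname{osc}u_0}=\frac1{2\lambda}\in(0,\infty].$$

The earlier extinction results assume $\lambda_2\|w-\bar w\|_2\le\mathcal E_1(w)$ with $\lambda_2>0$. Since $\mathcal E_1(1_E)\le\nu(E)$, that inequality bounds the measures of non-null sets from below. It therefore forces $X$ to consist of finitely many atoms. In contrast, $\lambda>0$ is possible on nonatomic spaces. For example, $\lambda\ge1/2$ for $m^1_x=\nu$ on any probability space.

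## 2. Proof of Theorem 1

We use convex duality, a method familiar from the local theory [ACM, GM], together with truncation.

Let $\mathcal T$ be the space of bounded measurable functions that vanish outside a set of finite $\nu$-measure. By symmetry of $\pi_i$ and Fubini's theorem, every $i$-field $z_i$ satisfies

$$\int w\,D_iz_i\,d\nu=\frac12\int z_i\nabla w\,d\pi_i\qquad(w\in\mathcal T). \tag{1}$$

Put $T_n(r)=\int_0^r1_{\{1/n<|\sigma|<n\}}\,d\sigma$. For $w\in H$, we have $T_nw\in\mathcal T$ and $T_nw\to w$ in $H$. Also $\nabla T_nw\cdot\nabla w\ge0$ and $|\nabla T_nw|\uparrow|\nabla w|$.

For a pair of fields $z$, write
$$Dz=D_1z_1+D_2z_2,\qquad I(z)=\sum_i\frac12\int\phi_i^*(z_i)\,d\pi_i,$$
where $\phi_i^*\ge0$ is the convex conjugate. Suppose $Dz=v\in H$. Applying (1) to $T_nw$, using Young's inequality and letting $n\to\infty$ gives

$$\langle v,w\rangle\le\mathcal E(w)+I(z)\qquad(w\in H). \tag{2}$$

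**Step 1: fluxes give subgradients.** Let $z$ be a flux for $u$ with $Dz=v\in H$. Then
$$0\le z_i\nabla T_nu\ \uparrow\ z_i\nabla u=\phi_i(\nabla u)+\phi_i^*(z_i).$$
By (1) and monotone convergence,

$$\langle v,u\rangle=\sum_i\frac12\int z_i\nabla u\,d\pi_i=\mathcal E(u)+I(z). \tag{3}$$

In particular, $\mathcal E(u)$ and $I(z)$ are finite. Subtracting (3) from (2) shows that $v\in\partial\mathcal E(u)$.

**Step 2: the dual functional.** For $v\in H$, put $G(v)=\inf\{I(z):Dz=v\}$. This functional is convex, and $G(0)=0$. We claim that it is lower semicontinuous and that the infimum is attained when finite.

Suppose $Dz^n=v^n\to v$ in $H$ and $I(z^n)\to\ell<\infty$. For measurable $E\subset X\times X$ and $b>0$, Young's inequality gives
$$\int_E|z_i^n|\,d\pi_i\le\frac{\phi_i(b)\pi_i(E)+2I(z^n)}b. \tag{4}$$
Choose $X_k\uparrow X$ with $\nu(X_k)<\infty$. By (L), $\pi_i(X_k\times X)<\infty$. By (4), the sequence $z_i^n$ is bounded and uniformly integrable in $L^1(X_k\times X,\pi_i)$.

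The Dunford–Pettis theorem and a diagonal argument give a subsequence that converges weakly in each of these spaces to some $z_i$. The limit is antisymmetric on each $X_k\times X_k$, hence on $X\times X$.

The functional $\zeta\mapsto\int_{X_k\times X}\phi_i^*(\zeta)\,d\pi_i$ is convex and, by Fatou's lemma, lower semicontinuous on $L^1$. It is therefore weakly lower semicontinuous. Letting $k\to\infty$ gives $I(z)\le\ell$. Then (4) for $z$, together with (L), shows that $z_i$ is an $i$-field.

Finally, for bounded $w$ supported in $X_k$, we pass to the limit in
$$\langle v^n,w\rangle=-\sum_i\int w(x)z_i^n(x,y)\,d\pi_i.$$
This gives $Dz=v$ and proves the claim.

**Step 3: $G^*=\mathcal E$.** Inequality (2) gives $G^*\le\mathcal E$. For the converse, fix $u\in H$ and odd selections $a_i$ of $\partial\phi_i$. Put
$$E_k=X_k\cap\{|u|\le k,\ \mu\le k\},\qquad z_i^k=a_i(\nabla u)1_{E_k\times E_k}.$$
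Then $Dz^k$ is bounded and vanishes outside $E_k$, so it lies in $H$. By (1) with $w=u1_{E_k}$,
$$G^*(u)\ge\langle Dz^k,u\rangle-I(z^k)=\sum_i\frac12\int_{E_k\times E_k}\phi_i(\nabla u)\,d\pi_i\longrightarrow\mathcal E(u).$$
Thus $\mathcal E=G^*$. By Step 2 and the Fenchel–Moreau theorem, $\mathcal E^*=G$.

**Step 4: subgradients come from fluxes.** Let $v\in\partial\mathcal E(u)$. By Steps 2 and 3, there is $z$ with $Dz=v$ and $\mathcal E(u)+I(z)=\langle v,u\rangle$. Since $|z_i\nabla T_nu|\le\phi_i(\nabla u)+\phi_i^*(z_i)$, dominated convergence in (1) gives
$$\sum_i\int\big(\phi_i(\nabla u)+\phi_i^*(z_i)-z_i\nabla u\big)\,d\pi_i=0 .$$
The integrands are nonnegative, so they vanish a.e. Hence $z$ is a flux for $u$.

**Step 5: the evolution.** The functional $\mathcal E=G^*$ is convex and lower semicontinuous. By (L), it is finite on the dense set $\mathcal T$. So $\partial\mathcal E$ is maximal monotone and densely defined [B].

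Let $\beta$ be bounded, nondecreasing and zero near $0$. Take $v\in\partial\mathcal E(u)$ and $\hat v\in\partial\mathcal E(\hat u)$, with fluxes $z$ and $\hat z$. Then $\beta(u-\hat u)\in\mathcal T$, and (1) gives
$$\int\beta(u-\hat u)(v-\hat v)\,d\nu=\sum_i\frac12\int(z_i-\hat z_i)\,\nabla\beta(u-\hat u)\,d\pi_i\ge0 .$$
This is the Bénilan–Crandall criterion for complete accretivity [BC].

The Brezis–Kōmura theorem [B] gives a unique strong solution of $u_t+\partial\mathcal E(u)\ni f$ for every $u_0\in H$ and $f\in L^2(0,T;H)$. Complete accretivity gives the comparison estimate [BC]. ∎

## 3. Sufficiency in Theorems 2 and 3

Let $v\in\partial\mathcal E(u)$, let $z$ be a flux with $Dz=v$, and put $v_i=D_iz_i$. By Theorem 1 applied to each $\mathcal E_i$, it suffices to show that $v_1\in H$, possibly after changing the flux.

### 3.1 Two walks

We may replace $K$ by any positive upper bound for it. Put
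$$h=\min\{|v_1|,|v_2|\},\qquad e(x)=\sum_i\mu_i(x)\int\phi_i^*(z_i(x,y))\,dm_x^i(y).$$
Since $v_1+v_2=v$, we have $|v_i|\le|v|+h$. By (3), $\int e\,d\nu\le2\langle v,u\rangle$.

Young's inequality gives $b|v_i|\le M\phi_i(b)+e$ for all $b>0$. Therefore
$$bh\le MKb^2+e\qquad(b\in\Sigma).$$
Choosing $b=h(x)/(2MK)$, we obtain

$$h^2\le4MKe\quad\text{wherever }h/(2MK)\in\Sigma. \tag{5}$$

If $\Sigma=(0,\infty)$, this proves $h\in H$ and the stated estimate.

In the finite measure class, $h<2MK$ wherever (5) does not apply, so $h\in H$.

In the uniformly discrete class, it remains to consider the set where $h>2MK$. There, the choice $b=1$ gives $h\le2e$. Since $L^1(\nu)\subset L^2(\nu)$ in this class, again $h\in H$. ∎

### 3.2 One walk

The idea is to match the incoming and outgoing flux at each point.

Write $m=m^1=m^2$ and $\zeta=z_1+z_2$. Set $g(0)=g(0+)$. Set $\rho(0)=\rho(0+)$ if $g(0)>0$, and $\rho(0)=0$ otherwise. Then $0\le\rho\le1$ and $|\zeta|\le g(|\nabla u|)$.

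Replace $z_1$ by $\rho(|\nabla u|)\zeta$ and $z_2$ by $(1-\rho(|\nabla u|))\zeta$. Nothing changes where $\nabla u\ne0$. Where $\nabla u=0$, the new fields satisfy $|z_i|\le\phi_i'(0+)$. So we still have a flux for $u$ with $Dz=v$.

Fix $x$ outside a null set. Write $t(y)=|\nabla u(x,y)|$ and $\zeta(y)=\zeta(x,y)$, and put
$$P=\int\zeta^+dm_x,\qquad R=\int\zeta^-dm_x,\qquad L=\max\{P,R\},\qquad e(x)=\int t|\zeta|\,dm_x .$$
Then $|v(x)|=|P-R|$, and $\int e\,d\nu=2\langle v,u\rangle$ by (3).

If $L=0$, then $v_1(x)=0$. Otherwise define
$$d\gamma(y,y')=L^{-1}\zeta^+(y)\,\zeta^-(y')\,dm_x(y)\,dm_x(y').$$
Its marginals are $(R/L)\zeta^+m_x$ and $(P/L)\zeta^-m_x$. They are dominated by $\zeta^+m_x$ and $\zeta^-m_x$, and the total missing mass is $|P-R|$. Since $v_1(x)=-\int\rho(t)\zeta\,dm_x$, writing $t'=t(y')$ we get

$$|v_1(x)|\le|v(x)|+\int|\rho(t)-\rho(t')|\,d\gamma. \tag{6}$$

Let $W=\{(y,y'):\max\{t,t'\}\in\Sigma\}$. For $\gamma$-a.e. $(y,y')\in W$,
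$$|\rho(t)-\rho(t')|^2\le K'\frac{\max\{t,t'\}}{g(\min\{t,t'\})}\le K'(t+t')\Big(\frac1{|\zeta(y)|}+\frac1{|\zeta(y')|}\Big).$$
This includes the case $\min\{t,t'\}=0$. Indeed, $\zeta(y)$ and $\zeta(y')$ are nonzero $\gamma$-a.e., so in that case $g(0)>0$, and we let $a\downarrow0$ in the definition of $K'$.

The bounds on the marginals give
$$\int(t+t')\,d\gamma\le e(x),\qquad\int\Big(\frac1{|\zeta(y)|}+\frac1{|\zeta(y')|}\Big)d\gamma\le m_x(\zeta>0)+m_x(\zeta<0)\le1 .$$
By the Cauchy–Schwarz inequality, $W$ contributes at most $\sqrt{K'e(x)}$ to the integral in (6). The complement of $W$ contributes:

* nothing, if $\Sigma=(0,\infty)$;
* at most $\int_{\{t<1\}}\zeta^+dm_x\le g(1)$, if $\Sigma=[1,\infty)$;
* at most $\int(t+t')\,d\gamma\le e(x)$, if $\Sigma=(0,1]$.

In each class, the resulting bound on $|v_1|$ lies in $H$. The first case gives the stated estimate for $v_1$, and the same argument applies to $v_2$. ∎

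## 4. Necessity in Theorems 2 and 3

Both counterexamples come from one construction. The total current varies slowly along a path, while its division between the two energies oscillates.

Suppose we are given $s_k,b_k>0$ and $\delta_k\in(0,1]$, for $k\ge1$, with
$$Q_k:=s_k\delta_k^2/b_k\ge64^k .$$
Dropping the index $k$, put
$$N=\big\lceil\sqrt{s/b}\,\big\rceil,\qquad\theta_j=\frac{\min\{j,2N-j\}}N\quad(0\le j\le2N).$$
Then

$$N\delta\ge\sqrt Q\ge8,\qquad N^2\le4s/b. \tag{7}$$

**Lemma 7.** Suppose that for each $k$ and $1\le j\le2N-1$ there are $d_j\in[0,b]$ and $\omega_j^1,\omega_j^2\in(0,1]$ such that the sets
$$\Lambda_j=\big\{\omega^1_j\xi_1:\ \xi_1\in\partial\phi_1(d_j),\ \xi_2\in\partial\phi_2(d_j),\ \omega_j^1\xi_1+\omega_j^2\xi_2=s\theta_j\big\}$$
are nonempty and satisfy
$$\operatorname{dist}(\Lambda_j,\Lambda_{j+1})\ge s\delta/4\quad\text{whenever }\theta_j\ge1/2 .$$
Then (SR) fails for a pair of connected nearest-neighbour walks with loops on $\mathbb N_0$, with $\nu_1=\nu_2$. Moreover:

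* the two walks coincide if $\omega_j^1=\omega_j^2$ throughout;
* the space has finite measure if all $b_k\ge1$;
* the space is uniformly discrete if $\sup_ks_k<\infty$.

*Proof.* **The space.** Put $c=N/(s^2\sqrt Q)$. Let $P_k$ be a path with vertices $0,\dots,2N-1$. Give each vertex $\nu$-mass $2c$, and give the edge $\{j-1,j\}$ the two weights $w^i=c\,\omega_j^i$. On $P_k$, put $u(j)=d_1+\dots+d_j$, with $u(0)=0$.

Let $P_k'$ be a copy of $P_k$, carrying the same data, listed in reverse order. Concatenate $P_1,P_1',P_2,P_2',\dots$ to form $\mathbb N_0$. On each joining edge, let both weights equal the smaller of the two adjacent values of $c$. Note that $\nabla u=0$ on joining edges.

For each $i$, add loops so that the total weight at every vertex equals its mass. Then $m^i_x(\{y\})=w^i_{xy}/\nu(\{x\})$ is a connected walk that is reversible with respect to $\nu$.

If $b\ge1$, then $s\ge1$, and (7) gives $\nu(P_k)=4Nc\le16Q^{-1/2}$. Also, (7) always gives $c\ge s^{-2}$. These bounds prove the assertions about $\nu$.

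**A subgradient.** On $P_k$ and its copy, put $z_i(j-1,j)=\xi_i=-z_i(j,j-1)$, with $(\xi_1,\xi_2)$ as in the definition of $\Lambda_j$. Put $z_i=0$ on joining edges and loops. This is a flux for $u$.

Here local integrability is automatic in the uniformly discrete case. In general, it follows from (4) once we know that $I(z)<\infty$. To check this, note that the contribution of $P_k$ to $I(z)$ is at most
$$\sum_j cs\theta_jd_j\le2Ncsb\le8cs^2/N=8Q^{-1/2}.$$

The function $v=Dz$ satisfies $v(j)=s(\theta_j-\theta_{j+1})/2$ on $P_k$. Using (7),
$$\int_{P_k}v^2\,d\nu=\frac{cs^2}N=Q^{-1/2},\qquad\int_{P_k}u^2\,d\nu\le16cN^3b^2\le256\,Q^{-1/2}.$$
The same holds on $P_k'$. Hence $u,v\in H$, and $v\in\partial\mathcal E(u)$ by Theorem 1.

**No splitting.** Suppose $v=v_1+v_2$ with $v_i\in\partial\mathcal E_i(u)$. By Theorem 1, $v_i=D_i\tilde z_i$ for some flux $\tilde z$ for $u$. Summing $D\tilde z=v$ over the vertices $x<n$ of $\mathbb N_0$ gives
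$$\sum_iw^i_{n-1,n}\,\tilde z_i(n-1,n)=-\sum_{x<n}v(x)\,\nu(\{x\}).$$
So $\tilde z$ and $z$ have the same total current through each edge. On $P_k$, this means that $\omega^1_j\tilde z_1(j-1,j)\in\Lambda_j$.

Consequently $|v_1(j)|\ge s\delta/8$ whenever $\theta_j\ge1/2$. There are at least $N$ such $j$, so
$$\int_{P_k}v_1^2\,d\nu\ge\frac{Ncs^2\delta^2}{32}\ge\frac{\sqrt{Q_k}}{32}\longrightarrow\infty .$$
This contradicts $v_1\in H$. ∎

**Necessity in Theorem 2.** Suppose $K=\infty$. Choose $b_k\in\Sigma$ with $\min_i\phi_i(b_k)\ge64^kb_k^2$. Put $s=\min_i\phi_i(b)/b$ and $\delta=1$. If $b\le1$, then $s\le\phi_1(1)$ by convexity.

Choose $\varepsilon=\varepsilon_k\in(0,1]$ such that $\varepsilon|\xi|\le s/16$ for all $\xi\in\partial\phi_i(d)$, $0\le d\le b$, $i=1,2$. Let $(\omega^1_j,\omega^2_j)$ be $(1,\varepsilon)$ for odd $j$ and $(\varepsilon,1)$ for even $j$.

The even convex function $\omega^1_j\phi_1+\omega^2_j\phi_2$ vanishes at $0$ and is at least $sb$ at $b$. Its subdifferentials over $[0,b]$ therefore cover $[0,s]$. So we can choose $d_j\in[0,b]$ with $\Lambda_j\ne\emptyset$.

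Elements of $\Lambda_j$ are at least $s\theta_j-s/16$ for odd $j$, and at most $s/16$ for even $j$. If $\theta_j\ge1/2$, then $\theta_{j+1}\ge3/8$. Hence
$$\operatorname{dist}(\Lambda_j,\Lambda_{j+1})\ge3s/8-s/8=s/4.$$
Lemma 7 gives a counterexample in the required class. ∎

**Necessity in Theorem 3.** Suppose $K'=\infty$. Choose $0<a_k<b_k$, with $b_k\in\Sigma$, such that $s=g(a)$ and $\delta=|\rho(a)-\rho(b)|$ satisfy $Q_k\ge64^k$. If $b\le1$, then $s\le g(1)$.

Let $d_j=a$ for odd $j$ and $d_j=b$ for even $j$. Put
$$\omega^1_j=\omega^2_j=s\theta_j/g(d_j)\in(0,1].$$
Then $\Lambda_j=\{s\theta_j\rho(d_j)\}$. If $\theta_j\ge1/2$, then (7) gives
$$\operatorname{dist}(\Lambda_j,\Lambda_{j+1})\ge s(\theta_j\delta-1/N)\ge s\delta/4 .$$
Lemma 7 gives a counterexample with a single walk in the required class. ∎

These failures also affect the evolution problem. With $u_0=u$ and $f\equiv v$, the unique solution from Theorem 1 is stationary. Hence the problem $u_t+\partial\mathcal E_1(u)+\partial\mathcal E_2(u)\ni f$ has no strong solution with these data.

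For $q=p=1$ there is a particularly simple counterexample.

**Example 8.** On $\mathbb Z$, give the edge $\{n,n+1\}$ the weights $(w^1,w^2)=(2,1)$ for even $n$ and $(1,2)$ for odd $n$. Then $\nu_1=\nu_2$ is three times counting measure. Let $\phi_1(t)=\phi_2(t)=|t|$ and $u(n)=2^{-|n|}$.

The only flux for $u$ is $z_1=z_2=\operatorname{sign}\nabla u$. It gives $v_1(0)=v_2(0)=1$, and $v_1(n)=-v_2(n)=\pm1/3$ for $n\neq0$. Therefore
$$\partial\mathcal E(u)=\{2\cdot1_{\{0\}}\},\qquad\partial\mathcal E_1(u)=\partial\mathcal E_2(u)=\emptyset .$$

This contradicts [GMT, Theorem 3.8]. The proof there applies a biduality identity to a functional $\Psi_2$ that need not be lower semicontinuous. Theorem 1 is a correct replacement. The statement itself remains true in finite measure by Theorem 2, and for convolution walks by Theorem 5.

## 5. Proof of Corollary 4

For two walks, the quotient defining $K$ is comparable to $b^{q-2}$ for $b\ge1$, and to $b^{p-2}$ for $b\le1$. This gives the first column.

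For one walk with $p=q$, the function $\rho$ is constant, so $K'=0$. Now let $q<p$. Then
$$g(t)=t^{q-1}+t^{p-1},\qquad\rho(t)=\frac1{1+t^{p-q}}.$$
Write $\Omega(a,b)=g(a)|\rho(a)-\rho(b)|^2/b$ for $0<a<b$.

*Scales $b\le1$.* Here $g(a)\le2b^{q-1}$ and $|\rho(a)-\rho(b)|\le b^{p-q}$, so $\Omega(a,b)\le2b^{2p-q-2}$. Conversely, $\Omega(b/2,b)$ is comparable to $b^{2p-q-2}$ as $b\to0$. So the supremum is finite exactly when $q\le2p-2$.

*Scales $b\ge1$.* If $a\le1$, then $\Omega(a,b)\le2$. If $a\ge1$, then $g(a)\le2a^{p-1}$ and $|\rho(a)-\rho(b)|\le a^{q-p}$, so $\Omega(a,b)\le2a^{2q-p-2}$. Conversely, $\Omega(a,2a)$ is comparable to $a^{2q-p-2}$ as $a\to\infty$. So the supremum is finite exactly when $2q-2\le p$. ∎

## 6. Proof of Theorem 5

We follow Brezis's classical approach to sums [B, Proposition 2.17], which applies when the resolvent of one operator decreases the other energy.

We use the following result of Brezis, Crandall and Pazy [B, Théorème 2.4]. Let $A,B$ be maximal monotone, let $A_\tau$ be the Yosida approximation of $A$, and let $u_\tau$ be the solution of
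$$u_\tau+A_\tau u_\tau+Bu_\tau\ni y.$$
If $A_\tau u_\tau$ stays bounded as $\tau\downarrow0$, then $u_\tau\to x$ and $A_\tau u_\tau\to a$, where $a\in Ax$ and $y-x-a\in Bx$.

Take $A=\partial\mathcal E_1$, $B=\partial\mathcal E_2$ and $R_\tau=(\mathrm{Id}+\tau A)^{-1}$. Since $\mathcal E_1$ is translation invariant, $R_\tau$ commutes with translations. Complete accretivity of $A$, applied to $w$ and $w(\cdot+h)$, gives
$$\int\phi_2\big(R_\tau w(x+h)-R_\tau w(x)\big)\,d\nu(x)\le\int\phi_2\big(w(x+h)-w(x)\big)\,d\nu(x).$$
Integrating with respect to $\kappa_2(dh)$ yields $\mathcal E_2(R_\tau w)\le\mathcal E_2(w)$.

Let $v\in\partial\mathcal E(u)$ and $y=u+v$. Put $a_\tau=A_\tau u_\tau$ and $b_\tau=y-u_\tau-a_\tau\in Bu_\tau$. Then
$$0\ge\mathcal E_2(R_\tau u_\tau)-\mathcal E_2(u_\tau)\ge-\tau\langle b_\tau,a_\tau\rangle .$$
Also $\langle u_\tau,a_\tau\rangle\ge0$, because $A_\tau0=0$. Hence $\|a_\tau\|^2\le\langle y,a_\tau\rangle$, and so $\|a_\tau\|\le\|y\|$.

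The quoted result applies. Its limit satisfies $y\in x+\partial\mathcal E(x)$, so $x=u$. The limits $v_1\in Au$ of $a_\tau$ and $v_2\in Bu$ of $b_\tau$ satisfy $v_1+v_2=v$ and $\langle v_1,v_2\rangle\ge0$. ∎

Commutativity cannot be dropped: the two walks in Example 8 are invariant walks on the infinite dihedral group.

## 7. Proof of Theorem 6

Multiplying $\nu_1$ and $\nu_2$ by the same constant changes neither the flow nor $\lambda$, so assume $\nu(X)=1$. Mass is conserved, by (1) with $w=1$. Comparison with constants shows that $\operatorname{osc}u(t)$ is nonincreasing.

**Two inequalities.** If $w\ge0$, then $\|w-\bar w\|_1=2\int(\bar w-w)^+d\nu\ge2\bar w\,\nu(w=0)$. Thus

$$\mathcal E_1(w)\ge2\lambda\,\nu(w=0)\int w\,d\nu. \tag{8}$$

Next, let $u$ be bounded, $v\in\partial\mathcal E(u)$, and $\beta$ continuous and nondecreasing. A flux for $u$ satisfies $z_1\nabla\beta(u)=|\nabla\beta(u)|$ and $z_2\nabla\beta(u)\ge0$. So (1) gives

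$$\int\beta(u)\,v\,d\nu\ge\mathcal E_1(\beta(u)). \tag{9}$$

**Upper bound.** We may assume $\lambda>0$. Let $\omega>0$ with $\omega\ge\operatorname{osc}u_0$. For $0\le t\le\omega/(4\lambda)$, put $k(t)=\omega-2\lambda t$, so that $2k(t)\ge\omega$. Define
$$\psi(x,y)=\big(u(t,x)-u(t,y)-k(t)\big)^+,\qquad\Theta(t)=\frac12\iint\psi^2\,d\nu\,d\nu .$$
The function $\Theta$ is continuous, locally absolutely continuous for $t>0$, and satisfies $\Theta(0)=0$. With $v=-u_t\in\partial\mathcal E(u)$, for a.e. $t$ we have
$$\Theta'=\iint\psi(x,y)\big(2\lambda-v(x)+v(y)\big)\,d\nu(x)\,d\nu(y).$$

Both $\psi(\cdot,y)$ and $-\psi(x,\cdot)$ are nondecreasing functions of $u$. Applying (9) and then (8) in each variable gives
$$\Theta'\le2\lambda\iint\psi(x,y)\Big[1-\nu\big(u\le u(y)+k\big)-\nu\big(u\ge u(x)-k\big)\Big]\,d\nu(x)\,d\nu(y).$$
For a.e. $(x,y)$, we have $u(x)-u(y)\le\omega\le2k$. So the two sets in the bracket cover $X$, and $\Theta'\le0$.

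Therefore $\Theta\equiv0$. In other words,
$$\operatorname{osc}u(t)\le\omega-2\lambda t\qquad\text{for }0\le t\le\omega/(4\lambda).$$
Restart at time $\omega/(4\lambda)$ with $\omega/2$ in place of $\omega$, and iterate. The lengths of the time intervals sum to $\omega/(2\lambda)$. This proves the oscillation bound. By conservation of mass, $T_{\rm ex}(u_0)\le\operatorname{osc}u_0/(2\lambda)$.

**Optimality.** Let $0<\nu(E)<1$ and $u_0=\varepsilon1_E$. Then $|\nabla u(t)|\le\varepsilon$, so (1) gives
$$\Big|\frac d{dt}\int_Eu\,d\nu\Big|\le\mathcal E_1(1_E)+\phi_2'(\varepsilon+)\,\nu_2(X).$$
For extinction to occur, $\int_Eu\,d\nu$ must decrease by
$$\varepsilon\,\nu(E)(1-\nu(E))=\frac\varepsilon2\,\|1_E-\nu(E)\|_1.$$
Since $\phi_2'(0+)=0$, it follows that
$$\liminf_{\varepsilon\downarrow0}\frac{T_{\rm ex}(\varepsilon1_E)}\varepsilon\ge\frac{\|1_E-\nu(E)\|_1}{2\,\mathcal E_1(1_E)} .$$

Finally, the identities
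$$\mathcal E_1(w)=\int_{\mathbb R}\mathcal E_1(1_{\{w>r\}})\,dr,\qquad w-\bar w=\int_{\mathbb R}\big(1_{\{w>r\}}-\nu(w>r)\big)\,dr$$
show that $\lambda=\inf_E\mathcal E_1(1_E)/\|1_E-\nu(E)\|_1$. Taking the supremum over $E$ completes the proof, including the case $\lambda=0$. ∎
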